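\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\Vu}{\overline{V}}

\begin{document}

\title{A short proof of the HJBI characterization for infinite horizon optimal control driven by $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Wang showed that the value function of an infinite horizon recursive control problem driven by $G$-Brownian motion is the unique viscosity solution with quadratic growth of an elliptic Hamilton-Jacobi-Bellman-Isaacs (HJBI) equation. We give a simpler proof under the same assumptions. The value function is placed between two deterministic envelopes, a viscosity supersolution below and a subsolution above, and a comparison principle forces the three functions to agree. The dynamic programming principle then follows as a corollary.
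\end{abstract}

\textbf{MSC-classification}: 93E20, 60H10, 35J60

\section{Introduction}

In a recursive control problem the cost is the solution of a backward stochastic differential equation (BSDE). Peng \cite{P92} proved a dynamic programming principle (DPP) for such problems and deduced from it that the value function solves a Hamilton-Jacobi-Bellman equation. Buckdahn and Li \cite{BL} carried this scheme over to differential games.

When the volatility is uncertain, a natural setting is Peng's $G$-expectation \cite{P19}. Hu, Ji, Peng and Song \cite{HJPS,HJPS1} developed the theory of BSDEs driven by $G$-Brownian motion ($G$-BSDEs), and Hu and Wang \cite{HWe} treated the infinite horizon. Control problems in this setting have two particular difficulties. Essential infima need not exist, and admissible controls cannot be pasted along arbitrary events. For a finite horizon, Hu and Ji \cite{HJ} overcame them by an ``implied partition'' method. Hu, Ji and Li \cite{HJL} later replaced that method by an easier approximation with simple random variables. Further developments can be found in \cite{Li,LSW,Tang}.

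We are concerned with the main theorem of Hu and Wang \cite{HW}. A control $u$ with values in a compact set $U$ drives the system
\begin{equation}\label{sys}
\begin{cases}
dX_s=b(X_s,u_s)ds+h_{ij}(X_s,u_s)d\langle B^i,B^j\rangle_s+\sigma(X_s,u_s)dB_s,\\
dY_s=-f(X_s,Y_s,Z_s,u_s)ds-g_{ij}(X_s,Y_s,Z_s,u_s)d\langle B^i,B^j\rangle_s\\
\qquad\quad+Z_sdB_s+dK_s
\end{cases}
\end{equation}
on $[0,\infty)$. Here $X_0=x$, $K$ is a decreasing $G$-martingale, and repeated indices are summed. The theorem says that $V(x)=\inf_uY_0$ is the unique viscosity solution with quadratic growth of
\begin{equation}\label{hjbi}
\inf_{a\in U}\big[G(H(x,V,\partial_xV,\partial^2_{xx}V,a))+\langle\partial_xV,b(x,a)\rangle+f(x,V,\partial_xV\sigma(x,a),a)\big]=0,
\end{equation}
where
\[
H_{ij}(x,r,p,A,a)=(\sigma^\top(x,a)A\sigma(x,a))_{ij}+2\langle p,h_{ij}(x,a)\rangle+2g_{ij}(x,r,p\sigma(x,a),a).
\]

The simplest route to this result that we know of is the proof in \cite{HW}, with the implied partition replaced as in \cite{HJL}. It starts with weighted estimates for a linearized equation on an extended $\tilde G$-expectation space. These give continuity of the cost in the control. Together with the density of a special class of controls, this shows that the essential infimum exists and is deterministic. The DPP comes next, and the viscosity property is derived from it. Uniqueness is reduced to a parabolic uniqueness theorem, which requires extending the finite horizon theory to terminal data of quadratic growth.

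The objective here is a proof that avoids this chain. Let $Y^{t,x,u}_t$ be the random cost when the system starts from $x$ at time $t$. Let $\Vl(x)$ be the largest constant which lies below this cost for all $t$ and $u$. Let $\Vu(x)$ be the smallest constant which, for every $t$, can be guaranteed up to an arbitrarily small $L^2$ error by the choice of $u$. Both functions are deterministic and independent of time by construction, and $\Vl\le V\le\Vu$. We show directly that $\Vl$ is a supersolution and $\Vu$ a subsolution of \eqref{hjbi}, so that comparison gives $\Vu\le\Vl$. The estimates come from the function
\[
\varepsilon^{-1}|x-x'|^2+\varepsilon(2k+|x|^2+|x'|^2),
\]
where $k$ is a large constant. Inserted in It\^o's formula, it yields the well-posedness of \eqref{sys} and the continuity of the envelopes. Inserted in the Crandall-Ishii lemma, it yields the comparison principle. We need no linearization, no extended space, no stability or density result for controls, and no parabolic theory. The only outside tools are basic $G$-stochastic calculus, the solvability of Lipschitz $G$-BSDEs on a finite interval, and the Crandall-Ishii lemma.

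Several ideas are borrowed. Squeezing the value function between a supersolution and a subsolution, with the DPP as a by-product, is the plan of the stochastic Perron method of Bayraktar and S\^irbu \cite{BS}; see \cite{Sirbu} for model uncertainty. Our envelopes are given by explicit formulas, in the spirit of stochastic target problems \cite{ST}, and involve no stopping times or lattices of semisolutions. The pasting of controls follows \cite{HJL} and rests on a fact from \cite{HWZ}; we reprove both. Combining doubled variables with a Lyapunov function is a standard device for unbounded viscosity solutions, see for instance \cite{PP}. Truncating the horizon to solve the BSDE is as in \cite{BH,HWe,HW}.

Section 2 collects the tools on $G$-Brownian motion and $G$-BSDEs. The control problem is set up in section 3. Section 4 contains the estimates and the properties of the envelopes. The main theorem and the DPP are proved in section 5, and the cost equation is solved in the appendix.

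\section{Preliminaries}

We follow the notation of \cite{P19,HJPS}.

\subsection{$G$-Brownian motion}

Let $B$ be the canonical process on $\Omega=C_0([0,\infty);\R^d)$ and $(\mathcal F_t)$ its filtration. Let $\mathbb S(d)$ be the space of symmetric $d\times d$ matrices. As in \cite{HW}, $G:\mathbb S(d)\to\R$ is sublinear and non-degenerate: for some $0<\underline\sigma^2\le\bar\sigma^2<\infty$,
\[
\tfrac12\underline\sigma^2\tr[A-A']\le G(A)-G(A')\le\tfrac12\bar\sigma^2\tr[A-A']\quad\text{if }A\ge A'.
\]
The set $\Gamma=\{Q\in\mathbb S(d):\frac12\tr[AQ]\le G(A)\text{ for all }A\}$ is compact and convex, its elements satisfy $\underline\sigma^2I\le Q\le\bar\sigma^2I$, and $G(A)=\frac12\max_{Q\in\Gamma}\tr[AQ]$.

We write $\E$ and $\E_t$ for the $G$-expectation and its conditional version, and use the following spaces.
\begin{itemize}
\item $L^p_G(\Omega_t)$ is the completion, for the norm $\E[|\cdot|^p]^{1/p}$, of the variables $\varphi(B_{t_1},\dots,B_{t_l})$ with $t_j\le t$ and $\varphi$ bounded and Lipschitz. We put $\mathbb L_t=\bigcap_{p\ge1}L^p_G(\Omega_t)$ and $\|\xi\|=\E[|\xi|^2]^{1/2}$.
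\item $M^p_G(t,T)$ is the completion of the adapted step processes built from such variables, for the norm $\E[\int_t^T|\cdot|^pds]^{1/p}$.
\item $S^p_G(t,T)$ is the completion of the processes $\varphi(s,B_{t_1\wedge s},\dots,B_{t_l\wedge s})$, with $\varphi$ bounded and Lipschitz, for the norm $\E[\sup_{[t,T]}|\cdot|^p]^{1/p}$.
\item $\mathcal K(t,T)$ is the set of continuous decreasing $G$-martingales $K$ on $[t,T]$ with $K_t=0$ and $K_T\in L^2_G(\Omega_T)$.
\end{itemize}

By \cite{DHP}, $\E=\sup_{P\in\mathcal P}E_P$ for a weakly compact set $\mathcal P$ of probability measures. This formula also defines $\E$ for general Borel variables. Relations between random variables are meant quasi-surely (q.s.), that is, $P$-a.s.\ for all $P\in\mathcal P$. Under each $P\in\mathcal P$ the process $B$ is a martingale and $G$-It\^o integrals agree with the classical ones, so the classical It\^o formula is available.

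\begin{lemma}[{\cite[Chapter 4]{P19}, \cite[Lemma 3.4]{HJPS}}]\label{dec}
\leavevmode
\begin{description}
\item[(i)] For $H\in M^2_G(t,T;\mathbb S(d))$, the process $\frac12\int_t^\cdot H^{ij}_rd\langle B^i,B^j\rangle_r-\int_t^\cdot G(H_r)dr$ belongs to $\mathcal K(t,T)$.
\item[(ii)] If $K\in\mathcal K(t,T)$ and $0\le\zeta\in S^2_G(t,T)$, then $\int_t^\cdot\zeta_rdK_r$ is a decreasing $G$-martingale.
\end{description}
\end{lemma}

Applying (i) to a countable dense set of constant matrices shows that, q.s., $d\langle B\rangle_s=Q_sds$ with $Q_s\in\Gamma$.

Let $\mathcal A_t$ be the algebra of sets $A\in\mathcal F_t$ with $\one_A\in\mathbb L_t$. A variable $\sum_{i=1}^lx_i\one_{A_i}$ is called \emph{simple at time $t$} if the $x_i$ are constants and the $A_i\in\mathcal A_t$ partition $\Omega$. The next lemma is from \cite[Section 4]{HJL}, and its first step is due to \cite{HWZ}.

\begin{lemma}\label{simple}
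The variables that are simple at time $t$ are dense in $L^p_G(\Omega_t;\R^n)$ for every $p\ge1$.
\end{lemma}

\begin{proof}
We first show that $\{B^i_s\le c\}\in\mathcal A_t$ for $0<s\le t$ and $c\in\R$. Put $\kappa=\underline\sigma^2/(2\bar\sigma^2)$ and $v(\tau,y)=\tau^{-\kappa}\exp(-y^2/(2\bar\sigma^2\tau))$. Differentiation gives $\frac\lambda2\partial^2_{yy}v\le\partial_\tau v$ for $\lambda\in[\underline\sigma^2,\bar\sigma^2]$. Hence $v(s+\varepsilon^2-r,B^i_r-c)$, $0\le r\le s$, is a bounded supermartingale under each $P\in\mathcal P$, and
\[
P(|B^i_s-c|\le\varepsilon)\le e^{1/(2\bar\sigma^2)}\varepsilon^{2\kappa}E_P[v(\varepsilon^2,B^i_s-c)]\le e^{1/(2\bar\sigma^2)}s^{-\kappa}\varepsilon^{2\kappa}.
\]
So $\one_{\{B^i_s\le c\}}$ is a limit in every $L^p_G$ of bounded Lipschitz functions of $B^i_s$.

It now suffices to approximate $\varphi(B_{t_1},\dots,B_{t_l})$ with $\varphi$ bounded and Lipschitz and $0<t_j\le t$. Replace each coordinate $y$ of each $B_{t_j}$ by $\lceil Ny\rceil/N$, truncated at $\pm N$. The result is simple by the first step. Each coordinate moves by at most $(1+y^2)/N$, so the error tends to $0$ in $L^p_G$.
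\end{proof}

\subsection{$G$-BSDEs}

In this subsection $f(s,y,z)$ and $g_{ij}(s,y,z)$ are random generators, uniformly Lipschitz in $(y,z)\in\R\times\R^d$, which belong to every $M^p_G(t,T)$ for fixed $(y,z)$. Put $\mathsf f_s=f(s,\cdot,\cdot)+Q^{ij}_sg_{ij}(s,\cdot,\cdot)$. The \emph{residual} of a pair $(Y,Z)\in S^2_G(t,T)\times M^2_G(t,T;\R^d)$ is
\[
R_s=Y_s-Y_t+\int_t^s\mathsf f_r(Y_r,Z_r)dr-\int_t^sZ_rdB_r.
\]
The pair is a \emph{solution} if $R\in\mathcal K(t,T)$. This is the usual $G$-BSDE, with $K=R$. We call the pair a \emph{supersolution} if $R$ is decreasing, and a \emph{subsolution} if $R-K$ is increasing for some $K\in\mathcal K(t,T)$. A solution is both. In all three cases $Y$ determines $Z$ and $R$, by uniqueness of the semimartingale decomposition, so we often name only $Y$.

\begin{theorem}[{\cite[Section 4]{HJPS}}]\label{finite}
For every $\zeta\in\mathbb L_T$ there is a solution on $[t,T]$ with $Y_T=\zeta$.
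\end{theorem}

The next lemma gives uniqueness, stability and the comparison theorem of \cite{HJPS1} at once. Its proof is the classical one for BSDEs, with the term $dK$ handled as in \cite{HJPS}.

\begin{lemma}\label{comp}
Let $Y$ be a subsolution and $Y'$ a supersolution on $[t,T]$. There is $\beta$, depending only on $G$ and the Lipschitz constant of the generators, such that
\[
\|(Y_s-Y'_s)^+\|\le e^{\beta(T-s)/2}\|(Y_T-Y'_T)^+\|,\qquad t\le s\le T.
\]
In particular, $Y_T\le Y'_T$ implies $Y\le Y'$.
\end{lemma}

\begin{proof}
Set $\hat Y=Y-Y'$ and $\hat Z=Z-Z'$, and take $K$ from the definition of a subsolution. Let $L_1$ be a Lipschitz constant of $\mathsf f$ and $\beta=2L_1+L_1^2/\underline\sigma^2$. Since $dR-dR'\ge dK$, It\^o's formula for $(y^+)^2$ gives
\begin{align*}
d(\hat Y^+_r)^2&\ge\big[\underline\sigma^2|\hat Z_r|^2\one_{\{\hat Y_r>0\}}-2L_1\hat Y_r^+(\hat Y_r^++|\hat Z_r|)\big]dr+2\hat Y_r^+(\hat Z_rdB_r+dK_r)\\
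&\ge-\beta(\hat Y_r^+)^2dr+2\hat Y_r^+(\hat Z_rdB_r+dK_r).
\end{align*}
The $dB$-integral is a martingale under each $P\in\mathcal P$, by the Burkholder-Davis-Gundy inequality. Multiply by $e^{\beta r}$, integrate over $[s,T]$, take $E_P$, and then the supremum over $P$:
\[
\E\Big[e^{\beta s}(\hat Y_s^+)^2+2\int_s^Te^{\beta r}\hat Y_r^+dK_r\Big]\le e^{\beta T}\E[(\hat Y_T^+)^2].
\]
By Lemma \ref{dec}(ii), $\E_s$ of the integral is zero. Hence the left side equals $e^{\beta s}\E[(\hat Y_s^+)^2]$.
\end{proof}

\section{Formulation of the problem}

Let $U\subset\R^m$ be nonempty and compact.

\begin{definition}
The set $\mathcal U$ of admissible controls consists of the $U$-valued processes on $[0,\infty)$ that belong to $M^2_G(0,T;\R^m)$ for all $T$.
\end{definition}

A control defined on a subinterval is identified with any of its extensions to $[0,\infty)$. The coefficients $b,h_{ij}:\R^n\times U\to\R^n$, $\sigma:\R^n\times U\to\R^{n\times d}$ and $f,g_{ij}:\R^n\times\R\times\R^d\times U\to\R$ satisfy the assumptions of \cite{HW}, which are in force from now on. Below, $\Delta$ denotes the difference between the values at the unprimed and the primed arguments.
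\begin{description}
\item[(B1)] $h_{ij}=h_{ji}$ and $g_{ij}=g_{ji}$.
\item[(B2)] For some $L,\alpha_1,\alpha_2>0$,
\begin{gather*}
|\Delta b|+\sum_{i,j}|\Delta h_{ij}|\le L(|\Delta x|+|\Delta a|),\qquad|\Delta\sigma|\le\alpha_1|\Delta x|+L|\Delta a|,\\
|\Delta f|+\sum_{i,j}|\Delta g_{ij}|\le L\big((1+|x|+|x'|)|\Delta x|+|\Delta y|+|\Delta a|\big)+\alpha_2|\Delta z|.
\end{gather*}
\item[(B3)] For some $\mu>0$, if only $y$ varies, then $\Delta f\Delta y+2G((\Delta g_{ij}\Delta y)_{i,j})\le-\mu|\Delta y|^2$.
\item[(B4)] For some $\eta>0$, if only $x$ varies, then
\[
G\big(\Delta\sigma^\top\Delta\sigma+2(\langle\Delta x,\Delta h_{ij}\rangle)_{i,j}\big)+\langle\Delta x,\Delta b\rangle\le-\eta|\Delta x|^2.
\]
\item[(B5)] $\bar\eta:=\eta-(1+\bar\sigma^2)\alpha_1\alpha_2>0$.
\end{description}

Let $t\ge0$, $\xi\in\mathbb L_t^n$ and $u\in\mathcal U$. The forward equation in \eqref{sys} with $X_t=\xi$ has a unique solution $X=X^{t,\xi,u}$, which lies in every $S^p_G(t,T)$; see \cite[Chapter 5]{P19}. Approximation by bounded Lipschitz functions shows that continuous functions of polynomial growth of $(s,X_s)$ lie in every $S^p_G(t,T)$, and those of $(s,X_s,u_s)$ in every $M^p_G(t,T)$. Thus subsection 2.2 applies to the generators $f(X_s,y,z,u_s)$ and $g_{ij}(X_s,y,z,u_s)$. We speak of solutions, subsolutions and supersolutions \emph{along $(X,u)$}.

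\begin{theorem}\label{well}
There is a unique process $Y=Y^{t,\xi,u}$ which is a solution along $(X,u)$ on every $[t,T]$ and satisfies $|Y_s|\le M(1+|X_s|^2)$, $s\ge t$, for some constant $M$. One can choose $M$ independent of $(t,\xi,u)$.
\end{theorem}

The proof is in the appendix. It uses only subsection 2.2 and Lemmas \ref{lyap}--\ref{two}, which do not depend on this theorem. The value function is
\[
V(x)=\inf_{u\in\mathcal U}Y_0^{0,x,u},\qquad x\in\R^n.
\]

Uniqueness has two consequences. First, $Y^{t,\xi,u}$ depends only on the restriction of $u$ to $[t,\infty)$, and
\begin{equation}\label{flow}
Y_s^{t,\xi,u}=Y_s^{s,X_s^{t,\xi,u},u},\qquad s\ge t.
\end{equation}
Second, let $A_1,\dots,A_l\in\mathcal A_t$ partition $\Omega$ and let $u^1,\dots,u^l\in\mathcal U$. Then $u=\sum_i\one_{A_i}u^i$ is admissible on $[t,\infty)$, and
\begin{equation}\label{paste}
Y_t^{t,\xi,u}=\sum_i\one_{A_i}Y_t^{t,\xi,u^i}.
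\end{equation}
Indeed, if $(X^i,Y^i,Z^i,K^i)$ corresponds to $(t,\xi,u^i)$, then $\sum_i\one_{A_i}(X^i,Y^i,Z^i,K^i)$ solves \eqref{sys} for $u$, in the required spaces and with the required bound. Its last component is a $G$-martingale because $\one_{A_i}\E_s[\,\cdot\,]=\E_s[\one_{A_i}\,\cdot\,]$ for $s\ge t$.

\section{Regularity of the value function and its envelopes}

We begin by rewriting the assumptions. For $\theta=(a,Q)\in U\times\Gamma$, let $b^\theta=b+Q^{ij}h_{ij}$, $f^\theta=f+Q^{ij}g_{ij}$ and $\sigma^\theta=\sigma$, all evaluated at the control value $a$. Gradients are row vectors. Define
\begin{gather*}
F^\theta(x,r,p,A)=\tfrac12\tr[Q\sigma^\theta(x)^\top A\sigma^\theta(x)]+\langle p,b^\theta(x)\rangle+f^\theta(x,r,p\sigma^\theta(x)),\\
F^a=\max_{Q\in\Gamma}F^{(a,Q)},\qquad F=\min_{a\in U}F^a.
\end{gather*}
We abbreviate $F[\phi](x)=F(x,\phi,\partial_x\phi,\partial^2_{xx}\phi)$, and likewise for $F^a$ and $F^\theta$. These functions are continuous, and \eqref{hjbi} reads $F[V]=0$. With $\theta_s=(u_s,Q_s)$, the process $X$ has drift $b^{\theta_s}(X_s)$, and the generator along $(X,u)$ is $\mathsf f_s=f^{\theta_s}(X_s,\cdot,\cdot)$.

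Set $\alpha=(1+\bar\sigma^2)\alpha_2$ and $\ell(x,x')=(1+\bar\sigma^2)L(1+|x|+|x'|)|x-x'|$. Since $|Q^{ij}|\le\bar\sigma^2$, (B2) and (B3) give
\begin{equation}\label{mono}
f^\theta(x,y,z)-f^\theta(x',y',z')\le\ell(x,x')-\mu(y-y')+\alpha|z-z'|\qquad\text{if }y\ge y'.
\end{equation}
Let $\Sigma$ be the $2n\times d$ matrix obtained by stacking $\sigma^\theta(x)$ on $\sigma^\theta(x')$. For $\Psi\in C^2(\R^n\times\R^n)$ put
\[
\mathcal L^\theta\Psi=\tfrac12\tr[Q\Sigma^\top D^2\Psi\,\Sigma]+\langle\partial_x\Psi,b^\theta(x)\rangle+\langle\partial_{x'}\Psi,b^\theta(x')\rangle+\alpha|D\Psi\,\Sigma|.
\]
This operator is subadditive and positively homogeneous in $\Psi$. Constants denoted by $C$ may vary, but never depend on $\theta$.

\begin{lemma}\label{lyap}
There are $k\ge1$ and $q>1$ such that, with $\rho(x)=k+|x|^2$, every nonnegative linear combination $\Psi$ of
\[
|x-x'|^2,\quad\rho(x),\quad\rho(x'),\quad\rho(x)^q,\quad\rho(x')^q
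\]
satisfies $\mathcal L^\theta\Psi\le\frac\mu2\Psi$ for all $\theta$.
\end{lemma}

\begin{proof}
By subadditivity we may treat the five functions separately. By (B2), (B4) and (B5),
\[
\mathcal L^\theta|x-x'|^2=\tr[Q\Delta\sigma^\top\Delta\sigma]+2\langle\Delta x,\Delta b^\theta\rangle+2\alpha|\Delta x^\top\Delta\sigma|\le-2\bar\eta|x-x'|^2.
\]
Take $x'=0$ here. Since $b^\theta(0)$ and $\sigma^\theta(0)$ are bounded, we obtain $\mathcal L^\theta|x|^2\le-2\bar\eta|x|^2+C(1+|x|)$, which is bounded above. So $\mathcal L^\theta\rho\le\frac\mu4\rho$ for large $k$. Finally $|D\rho\,\sigma^\theta|\le C\rho$, whence
\[
\mathcal L^\theta\rho^q\le q\rho^{q-1}\mathcal L^\theta\rho+Cq(q-1)\rho^q\le q\big(\tfrac\mu4+C(q-1)\big)\rho^q.
\]
It remains to take $q$ close to $1$.
\end{proof}

Let $C_1=\sqrt3(1+\bar\sigma^2)L/\mu$ and define
\begin{gather*}
\Psi_\varepsilon(x,x')=C_1\big(\varepsilon^{-1}|x-x'|^2+\varepsilon(\rho(x)+\rho(x'))\big),\\
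\Lambda(x,x')=\inf_{\varepsilon>0}\Psi_\varepsilon(x,x')=2C_1|x-x'|(\rho(x)+\rho(x'))^{1/2}.
\end{gather*}
Then $\ell\le\frac\mu2\Lambda\le\frac\mu2\Psi_\varepsilon$, and Lemma \ref{lyap} yields the basic inequality
\begin{equation}\label{key}
\mathcal L^\theta\Psi_\varepsilon+\ell\le\mu\Psi_\varepsilon\qquad\text{for all $\theta$ and all }\varepsilon>0.
\end{equation}

\begin{lemma}\label{smooth}
Let $\psi\in C^{1,2}([t,T]\times\R^n)$ have derivatives of polynomial growth, and let $X=X^{t,\xi,u}$. If $\partial_s\psi+F^{u_s}[\psi]\ge0$ at $(s,X_s)$ for $t\le s<T$, then $\psi(s,X_s)$ is a subsolution along $(X,u)$. If the opposite inequality holds, it is a supersolution.
\end{lemma}

\begin{proof}
Take $Z=\partial_x\psi\,\sigma$. By It\^o's formula the residual satisfies
\[
dR_s=(\partial_s\psi+F^{\theta_s}[\psi])ds=(\partial_s\psi+F^{u_s}[\psi])ds+dK_s,
\]
where $K\in\mathcal K(t,T)$ is given by Lemma \ref{dec}(i) with $H_s=H(X_s,\psi,\partial_x\psi,\partial^2_{xx}\psi,u_s)$.
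\end{proof}

\begin{lemma}\label{two}
Let $X=X^{t,\xi,u}$ and $X'=X^{t,\xi',u}$. Let $Y$ and $Y'$ be solutions on $[t,T]$ along $(X,u)$ and $(X',u)$, with $|Y_T|\le M\rho(X_T)$ and $|Y'_T|\le M\rho(X'_T)$. Then
\[
|Y_s-Y'_s|\le\Lambda(X_s,X'_s)+Me^{-\mu(T-s)/2}(\rho(X_s)+\rho(X'_s)),\qquad t\le s\le T.
\]
\end{lemma}

\begin{proof}
Put $\Psi=\Psi_\varepsilon+Me^{-\mu(T-s)/2}(\rho(x)+\rho(x'))$. By \eqref{key} and Lemma \ref{lyap},
\[
\partial_s\Psi+\mathcal L^\theta\Psi+\ell-\mu\Psi\le0.
\]
Consider the pair $(Y'+\Psi,\,Z'+D\Psi\,\Sigma)$, with $\Psi$ evaluated at $(s,X_s,X'_s)$. Let $R$ be its residual along $(X,u)$, and let $K'$ be the residual of $Y'$ along $(X',u)$. It\^o's formula and \eqref{mono} give
\begin{align*}
dR_s&=dK'_s+\big[\partial_s\Psi+\mathcal L^{\theta_s}\Psi-\alpha|D\Psi\,\Sigma|\big]ds\\
&\quad+\big[f^{\theta_s}(X_s,Y'_s+\Psi,Z'_s+D\Psi\,\Sigma)-f^{\theta_s}(X'_s,Y'_s,Z'_s)\big]ds\\
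&\le dK'_s+\big[\partial_s\Psi+\mathcal L^{\theta_s}\Psi+\ell-\mu\Psi\big]ds\le0.
\end{align*}
So $Y'+\Psi$ is a supersolution along $(X,u)$. It dominates $Y$ at time $T$, hence on $[t,T]$ by Lemma \ref{comp}. Take the infimum over rational $\varepsilon>0$, then exchange the two solutions.
\end{proof}

Letting $T\to\infty$ in Lemma \ref{two}, we get
\begin{equation}\label{lip}
|Y_t^{t,\xi,u}-Y_t^{t,\xi',u}|\le\Lambda(\xi,\xi').
\end{equation}
We can now introduce the envelopes.

\begin{definition}
For $x\in\R^n$, set
\begin{align*}
\Vl(x)&=\sup\big\{y\in\R:\ Y_t^{t,x,u}\ge y\text{ q.s.\ for all }t\ge0\text{ and }u\in\mathcal U\big\},\\
\Vu(x)&=\inf\big\{y\in\R:\ \inf_{u\in\mathcal U}\|(Y_t^{t,x,u}-y)^+\|=0\text{ for all }t\ge0\big\}.
\end{align*}
\end{definition}

The bound in Theorem \ref{well} and the choice $t=0$ show that
\begin{equation}\label{sandwich}
-M(1+|x|^2)\le\Vl(x)\le V(x)\le\Vu(x)\le M(1+|x|^2).
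\end{equation}
Both defining sets are closed half-lines, so they contain $\Vl(x)$ and $\Vu(x)$ respectively. By \eqref{lip},
\begin{equation}\label{lipV}
|w(x)-w(x')|\le\Lambda(x,x')\qquad\text{for }w=\Vl,\ V,\ \Vu.
\end{equation}
The defining properties extend to random initial states.

\begin{theorem}\label{random}
For $t\ge0$ and $\xi\in\mathbb L_t^n$,
\begin{description}
\item[(i)] $Y_t^{t,\xi,u}\ge\Vl(\xi)$ for all $u\in\mathcal U$;
\item[(ii)] $\inf_{u\in\mathcal U}\|(Y_t^{t,\xi,u}-\Vu(\xi))^+\|=0$.
\end{description}
\end{theorem}

\begin{proof}
(i) By \eqref{lip}, outside one polar set we have $Y_t^{t,\xi,u}\ge\Vl(x)-\Lambda(\xi,x)$ for all $x\in\mathbb Q^n$. Let $x\to\xi(\omega)$.

(ii) Fix $\varepsilon>0$. Lemma \ref{simple} with $p=4$ and H\"older's inequality provide a simple $\xi'=\sum_{i=1}^lx_i\one_{A_i}$ with $\|\Lambda(\xi,\xi')\|\le\varepsilon$. Choose $u^i\in\mathcal U$ with $\|(Y_t^{t,x_i,u^i}-\Vu(x_i))^+\|\le\varepsilon/l$, and let $u=\sum_i\one_{A_i}u^i$ on $[t,\infty)$. By \eqref{paste}, \eqref{lip} and \eqref{lipV},
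\[
Y_t^{t,\xi,u}-\Vu(\xi)\le\sum_i\one_{A_i}\big(Y_t^{t,x_i,u^i}-\Vu(x_i)\big)+2\Lambda(\xi,\xi').
\]
The positive part of the right side has norm at most $3\varepsilon$.
\end{proof}

\section{The HJBI equation and the dynamic programming principle}

A continuous function $w$ is a \emph{viscosity subsolution} of \eqref{hjbi} if $F[\phi](x_0)\ge0$ whenever $\phi\in C^2(\R^n)$, $\phi(x_0)=w(x_0)$ and $\phi\ge w$ near $x_0$. For a \emph{viscosity supersolution} both inequalities are reversed, and a \emph{viscosity solution} is both. Quadratic growth means $|w|\le C\rho$. The main result is the following theorem of Hu and Wang \cite{HW}.

\begin{theorem}\label{main}
Under \emph{(B1)--(B5)}, $V$ is the unique viscosity solution of \eqref{hjbi} with quadratic growth.
\end{theorem}

It follows from two lemmas, one probabilistic and one analytic.

\begin{lemma}\label{semi}
$\Vl$ is a viscosity supersolution and $\Vu$ is a viscosity subsolution of \eqref{hjbi}.
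\end{lemma}

\begin{proof}
We start with three observations. First, by \eqref{sandwich} we may assume that a test function $\phi$ has bounded second derivatives and lies below $\Vl$, or above $\Vu$, on all of $\R^n$. To arrange this, replace $\phi$ by $\zeta\phi\mp(1-\zeta)C\rho$, where $\zeta$ is a smooth cutoff near $x_0$ and $C$ is large. Then $F[\phi]$ and $F^a[\phi]$ are continuous with quadratic growth.

Second, if a continuous function $w$ of quadratic growth is positive at $x_0$, then $w\ge\frac12w(x_0)-C|x-x_0|^2$ for large $C$. So $w$ lies above a quadratic polynomial that is positive at $x_0$.

Third, for any quadratic polynomial $\chi$, (B2) gives a constant $C_\chi>0$ with
\begin{equation}\label{pert}
|F^a[\phi+\tau\chi]-F^a[\phi]|\le C_\chi\tau\rho\qquad(a\in U,\ \tau\ge0).
\end{equation}

\textbf{Step 1: $\Vl$.} Let $\phi\le\Vl$ with equality at $x_0$, and suppose that $F[\phi](x_0)>0$. By the second observation there are $\varepsilon>0$ and a quadratic polynomial $\chi$ with
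\[
\chi(x_0)>0,\qquad F[\phi]-\varepsilon\rho\ge\chi.
\]
Set $\delta=\varepsilon/C_\chi$. For any $t\ge0$, define on $[t,t+\delta]\times\R^n$
\begin{equation}\label{psi}
\psi(s,x)=\phi(x)+(t+\delta-s)\chi(x).
\end{equation}
By \eqref{pert}, $\partial_s\psi+F^a[\psi]\ge-\chi+F[\phi]-\varepsilon\rho\ge0$ for all $a\in U$. Take any $u\in\mathcal U$ and write $X=X^{t,x_0,u}$. By Lemma \ref{smooth}, $\psi(s,X_s)$ is a subsolution along $(X,u)$. By \eqref{flow} and Theorem \ref{random}(i), its terminal value satisfies
\[
\phi(X_{t+\delta})\le\Vl(X_{t+\delta})\le Y_{t+\delta}^{t,x_0,u}.
\]
Lemma \ref{comp} gives $Y_t^{t,x_0,u}\ge\psi(t,x_0)=\Vl(x_0)+\delta\chi(x_0)$. Since $t$ and $u$ are arbitrary and $\delta\chi(x_0)>0$, this contradicts the definition of $\Vl(x_0)$.

\textbf{Step 2: $\Vu$.} Let $\phi\ge\Vu$ with equality at $x_0$, and suppose that $F^a[\phi](x_0)<0$ for some $a\in U$. Choose $\varepsilon>0$ and a quadratic polynomial $\chi$ with
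\[
\chi(x_0)<0,\qquad F^a[\phi]+\varepsilon\rho\le\chi.
\]
Take $\delta=\varepsilon/C_\chi$, any $t\ge0$, and $\psi$ as in \eqref{psi}. Now $\partial_s\psi+F^a[\psi]\le0$. Let $u\in\mathcal U$ equal $a$ on $[t,t+\delta)$ and write $X=X^{t,x_0,u}$. Then $\psi(s,X_s)$ is a supersolution along $(X,u)$, and $\xi=X_{t+\delta}$ does not depend on how $u$ is continued. By Lemma \ref{comp}, \eqref{flow} and $\phi\ge\Vu$,
\[
\big\|(Y_t^{t,x_0,u}-\psi(t,x_0))^+\big\|\le e^{\beta\delta/2}\big\|(Y_{t+\delta}^{t+\delta,\xi,u}-\Vu(\xi))^+\big\|.
\]
By Theorem \ref{random}(ii), the continuation of $u$ can make the right side arbitrarily small. This holds for every $t$, and $\psi(t,x_0)=\Vu(x_0)+\delta\chi(x_0)<\Vu(x_0)$. This contradicts the definition of $\Vu(x_0)$.
\end{proof}

For the second lemma we recall the Crandall-Ishii lemma. Here $\bar J^{2,\pm}$ are the closures of the second order semijets. As $F$ is continuous, the viscosity inequalities hold for their elements.

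\begin{theorem}[{\cite[Theorem 3.2]{CIL}}]\label{ishii}
Let $w,w'\in C(\R^n)$ and $\Psi\in C^2(\R^n\times\R^n)$, and suppose that $w(x)-w'(x')-\Psi(x,x')$ is maximal at the point $(x,x')$. For each $\delta>0$ there are $A,A'\in\mathbb S(n)$ such that, at this point,
\begin{gather*}
(\partial_x\Psi,A)\in\bar J^{2,+}w(x),\qquad(-\partial_{x'}\Psi,A')\in\bar J^{2,-}w'(x'),\\
\mathrm{diag}(A,-A')\le D^2\Psi+\delta(D^2\Psi)^2.
\end{gather*}
\end{theorem}

\begin{lemma}\label{cp}
If $w$ is a viscosity subsolution and $w'$ a viscosity supersolution of \eqref{hjbi}, both with quadratic growth, then $w\le w'$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and let $\Psi=\Psi_\varepsilon+\varepsilon(\rho(x)^q+\rho(x')^q)$. By \eqref{key} and Lemma \ref{lyap}, $\mathcal L^\theta\Psi+\ell\le\mu\Psi$. Since $q>1$, the function $w(x)-w'(x')-\Psi(x,x')$ attains its maximum $m_\varepsilon$ at some point $(x,x')$.

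Suppose that $m_\varepsilon>0$, so that $w(x)>w'(x')$. With $A,A'$ from Theorem \ref{ishii}, the viscosity inequalities and \eqref{mono} give
\begin{align*}
0&\le F(x,w(x),\partial_x\Psi,A)-F(x',w'(x'),-\partial_{x'}\Psi,A')\\
&\le\sup_\theta\big[F^\theta(x,w(x),\partial_x\Psi,A)-F^\theta(x',w'(x'),-\partial_{x'}\Psi,A')\big]\\
&\le\sup_\theta\mathcal L^\theta\Psi+\ell-\mu(w(x)-w'(x'))+C\delta\ \le\ -\mu m_\varepsilon+C\delta.
\end{align*}
In the third line we used that the second order terms combine to $\frac12\tr[Q\Sigma^\top\mathrm{diag}(A,-A')\Sigma]$, and that the two $z$-arguments differ by $D\Psi\,\Sigma$. The constant $C$ depends on the point but not on $\delta$, so letting $\delta\to0$ gives a contradiction.

Thus $m_\varepsilon\le0$. For every $y\in\R^n$ we get $w(y)-w'(y)\le\Psi(y,y)=2\varepsilon(C_1\rho(y)+\rho(y)^q)$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
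By \eqref{sandwich} and \eqref{lipV}, the envelopes are continuous with quadratic growth. Lemmas \ref{semi} and \ref{cp} give $\Vu\le\Vl$. Hence $\Vl=V=\Vu$ by \eqref{sandwich}, and $V$ is a viscosity solution. Uniqueness follows from Lemma \ref{cp}.
\end{proof}

Finally we recover the DPP of \cite{HW}. For $\zeta\in\mathbb L_s$, Peng's backward semigroup $\mathbb G^{0,x,u}_{0,s}[\zeta]$ is the initial value of the solution along $(X^{0,x,u},u)$ on $[0,s]$ with terminal value $\zeta$.

\begin{theorem}\label{dpp}
Under \emph{(B1)--(B5)}, for all $s>0$ and $x\in\R^n$,
\[
V(x)=\inf_{u\in\mathcal U}\mathbb G^{0,x,u}_{0,s}[V(X_s^{0,x,u})].
\]
Moreover, for $\xi\in\mathbb L_t^n$, $V(\xi)$ is the essential infimum, that is, the greatest q.s.\ lower bound, of $\{Y_t^{t,\xi,u}:u\in\mathcal U\}$.
\end{theorem}

\begin{proof}
Both parts of Theorem \ref{random} now hold for $V$, which proves the last assertion. Write $\xi=X_s^{0,x,u}$. By \eqref{flow}, Theorem \ref{random}(i) and Lemma \ref{comp},
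\[
0\le Y_0^{0,x,u}-\mathbb G^{0,x,u}_{0,s}[V(\xi)]\le e^{\beta s/2}\|(Y_s^{s,\xi,u}-V(\xi))^+\|.
\]
Changing $u$ on $[s,\infty)$ affects neither $\xi$ nor the semigroup. By Theorem \ref{random}(ii), such a change can make the right side arbitrarily small.
\end{proof}

\begin{remark}{\upshape
Assumptions (B4) and (B5) enter only through Lemma \ref{lyap}. If (B4) holds for some real $\eta$ and merely $\mu+2\bar\eta>0$, the same computation proves that lemma with $\mu/2$ replaced by any $\lambda\in(\max\{0,-2\bar\eta\},\mu)$. The other arguments then go through with $\mu-\lambda$ in place of $\mu/2$ and $C_1$ enlarged accordingly. So Theorems \ref{main} and \ref{dpp} hold under this weaker condition.}
\end{remark}

\appendix
\section{The proof of Theorem \ref{well}}

\begin{proof}
Uniqueness follows from Lemma \ref{two} with $\xi=\xi'$ and $T\to\infty$, because $\Lambda$ vanishes on the diagonal.

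For existence, choose $C_2$ such that $|f^\theta(x,0,0)|\le\frac\mu2C_2\rho(x)$ for all $x$ and $\theta$. By \eqref{mono} and Lemma \ref{lyap},
\[
\pm F^\theta[\pm C_2\rho]\le C_2(\mathcal L^\theta\rho-\mu\rho)+|f^\theta(x,0,0)|\le0.
\]
By Lemma \ref{smooth}, $C_2\rho(X)$ is a supersolution and $-C_2\rho(X)$ a subsolution along $(X,u)$. For $N>t$, let $Y^N$ be the solution on $[t,N]$ with $Y^N_N=0$, given by Theorem \ref{finite}. Lemma \ref{comp} shows that $|Y^N|\le C_2\rho(X)$. Then Lemma \ref{two} with $\xi=\xi'$ gives
\[
|Y^{N}_s-Y^{N'}_s|\le2C_2e^{-\mu(N-s)/2}\rho(X_s),\qquad t\le s\le N\le N'.
\]
Hence $Y^N$ converges in every $S^2_G(t,T)$ to a process $Y$ with $|Y|\le C_2\rho(X)$. This is the required bound, with $M=kC_2$. It also shows that $Y_T\in\mathbb L_T$.

Fix $T>t$ and let $\bar Y$ be the solution on $[t,T]$ with terminal value $Y_T$. Applying Lemma \ref{comp} in both directions, we obtain
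\[
\|\bar Y_s-Y^N_s\|\le2e^{\beta(T-s)/2}\|Y_T-Y^N_T\|\longrightarrow0\qquad(N\to\infty).
\]
So $Y=\bar Y$ is a solution on $[t,T]$. Since $Y$ determines $Z$ and $K$, these processes are consistent as $T$ varies.
\end{proof}

\end{document}
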